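# A short proof of the Barrera–Jara thermalisation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrera and Jara proved that a small Brownian perturbation of a strongly contracting flow has a cut-off in total variation, and identified the distance to equilibrium inside the cut-off window. We give a short, self-contained proof. Its probabilistic part consists of a second-moment bound and Itô's formula applied to an explicit Gaussian average. The proof removes the growth hypothesis of the original theorem and gives an error bound valid at all times.

## 1. Results

Let $F\in C^2(\mathbb R^n,\mathbb R^n)$ satisfy $F(0)=0$ and, for some $\delta>0$,
$$\langle x,DF(y)x\rangle\ge\delta|x|^2\qquad\text{for all }x,y\in\mathbb R^n.\tag{H}$$
These are our only assumptions. For $\varepsilon\in(0,1]$, $x_0\in\mathbb R^n$ and a standard Brownian motion $B$, consider
$$dX_t=-F(X_t)\,dt+\sqrt\varepsilon\,dB_t,\qquad \dot\varphi_t=-F(\varphi_t),\qquad X_0=\varphi_0=x_0 .$$
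Let $\mu^\varepsilon$ be the unique invariant probability measure of $X$ (see §2.4), and let $d^\varepsilon(t)=d_{\rm TV}(X_t,\mu^\varepsilon)$. Put
$$A=DF(0),\qquad \Sigma_r=\int_0^r e^{-sA}e^{-sA^{\top}}ds,\qquad \Sigma=\Sigma_\infty .$$
Thus $\Sigma$ is the unique solution of the Lyapunov equation $A\Sigma+\Sigma A^\top=I$.

The constants in the theorem come from the following lemma, which we prove in §3.

**Lemma 1.** *Let $x_0\ne0$ and $\tau\ge0$. There are $\lambda>0$, integers $\ell,m\in\{1,\dots,n\}$, real numbers $\theta_1,\dots,\theta_m$ and linearly independent $v_1,\dots,v_m\in\mathbb C^n$ such that, as $s\to\infty$,*
$$\varphi_{s+\tau}=s^{\ell-1}e^{-\lambda s}\big(v(s)+o(1)\big),\qquad v(s)=\sum_{k=1}^m e^{i\theta_ks}v_k.\tag{1}$$

Whenever (1) holds, $v$ is real-valued, because its imaginary part is a trigonometric polynomial that tends to zero.

**Theorem 2 (thermalisation).** *Let $x_0\ne0$, and take any data satisfying (1). Set*
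$$t^\varepsilon_{\rm mix}=\frac1{2\lambda}\ln\frac1\varepsilon+\frac{\ell-1}{\lambda}\ln\ln\frac1\varepsilon+\tau,\qquad w^\varepsilon=\frac1\lambda+o(1),$$
$$D^\varepsilon(t)=d_{\rm TV}\left(\mathcal N\Big(\frac{(t-\tau)^{\ell-1}}{e^{\lambda(t-\tau)}\sqrt\varepsilon}\,\Sigma^{-1/2}v(t-\tau),\,I\Big),\ \mathcal N(0,I)\right).$$
*Then, for every $c\in\mathbb R$,*
$$\lim_{\varepsilon\to0}\big|d^\varepsilon(t^\varepsilon_{\rm mix}+cw^\varepsilon)-D^\varepsilon(t^\varepsilon_{\rm mix}+cw^\varepsilon)\big|=0 .$$

This is the main theorem of Barrera and Jara [5, Theorem 2.2], who assume in addition that
$$|F(x)|\le c_0e^{c_1|x|^2}\quad\text{for some }c_0,c_1>0.\tag{G}$$
Lemma 1 is their Lemma 2.1. They write $\theta_k\in[0,2\pi)$. Frequencies in continuous time cannot be reduced modulo $2\pi$, so we allow all real values.

We deduce Theorem 2 from the following estimate. Throughout, $K$ is a Lipschitz constant for $DF$ on the ball $\{|x|\le|x_0|+1\}$.

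**Theorem 3.** *There is a constant $C$, depending only on $n,\delta,|x_0|$ and $K$, such that for all $\varepsilon\in(0,1]$ and all $t\ge0$,*
$$d_{\rm TV}\big(X_t,\mathcal N(\varphi_t,\varepsilon\Sigma)\big)\le C\big(\sqrt\varepsilon+e^{-\delta t/2}\big),\tag{2}$$
$$d_{\rm TV}\big(\mu^\varepsilon,\mathcal N(0,\varepsilon\Sigma)\big)\le C\sqrt\varepsilon .\tag{3}$$

### Previous work

The one-dimensional case is treated in [4]. In general dimension, the simplest proof I know is the original one, which occupies Section 3 and three appendices of [5]. It has five parts.

1. Approximate $X$ in $L^2$ by a time-inhomogeneous Gaussian process, using fourth, eighth and exponential moments together with (G).
2. Pass from $L^2$ to total variation by two couplings on a shrinking time interval, one of which rests on a Girsanov–Hellinger bound.
3. Prove that the covariance of the Gaussian process converges.
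4. Repeat the scheme on a longer time scale to treat $\mu^\varepsilon$.
5. Derive (1) from Hartman's $C^1$ linearisation theorem.

The extensions to layered stable noise [3] and to underdamped dynamics [9] also start from a first-order approximation of the process. Sanz-Alonso and Stuart [10] give a Gaussian approximation in relative entropy on a fixed time interval, for drifts with polynomially bounded second derivatives. Barrera [2] proves the Wasserstein analogue of (3) under a growth condition on $D^2F$, and notes that [5] gives no rate in total variation.

### What is new

The main contribution is the proof. We construct no approximating process. Instead we test the law of $X_t$ against the Ornstein–Uhlenbeck semigroup of the *constant* matrix $A$. A drift error made $r$ time units before $t$ then counts with weight at most $r^{-1/2}e^{-\delta r/2}$.

This weight is integrable at $0$, so we can work in total variation from the start. It decays at infinity, so the early times, when $A$ is a poor approximation to $DF(\varphi_s)$, hardly count. The resulting computation (§2.3) replaces parts 1–3. Its conclusion holds for all $t$, so part 4 reduces to letting $t\to\infty$. Variation of constants replaces part 5.

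The proof also yields more than [5]. It gives the rates (2) and (3), and it does not use (G), so it covers drifts such as $F(x)=\sinh(\sinh x)$.

The tools are classical. Comparing generators along the Ornstein–Uhlenbeck semigroup is Duhamel's principle, as used in Stein's method by Barbour [1] and Götze [8]. See [7] for a generator comparison in total variation in a different problem. The moment bound in §2.1 also appears in [5]. The argument in §3 is the standard method of asymptotic integration [6, Chapter 13]. No result from these sources is assumed.

## 2. Proof of Theorem 3

In this section $C$ denotes constants depending only on $n,\delta,|x_0|,K$.

Call $f$ a *test function* if $f\in C_c^\infty(\mathbb R^n)$ and $0\le f\le1$. The distance $d_{\rm TV}(\mu,\nu)$ is the supremum of $|\mu(f)-\nu(f)|$ over test functions. For positive definite $S$,
$$d_{\rm TV}\big(\mathcal N(x,S),\mathcal N(y,S)\big)=\Psi\big(|S^{-1/2}(x-y)|\big),\qquad \Psi(r)=\sqrt{\tfrac2\pi}\int_0^{r/2}e^{-z^2/2}dz,\tag{4}$$
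as one sees by integrating over the half-space where one density exceeds the other. The function $\Psi$ is $1$-Lipschitz and $\Psi(0)=0$.

Integrating (H) along a segment gives
$$\langle x-y,F(x)-F(y)\rangle\ge\delta|x-y|^2.\tag{5}$$
Differentiating squared norms and using (5) and (H), we get
$$|\varphi_t|\le e^{-\delta t}|x_0|,\qquad \|e^{-tA}\|\le e^{-\delta t},\qquad |X_t-X'_t|\le e^{-\delta t}|X_0-X'_0|,\tag{6}$$
where $X'$ is any other solution driven by the same $B$.

### 2.1. Second moments

Let $Y_s=(X_s-\varphi_s)/\sqrt\varepsilon$, so that $Y_0=0$. By Itô's formula and (5),
$$d|Y_s|^2\le\big(n-2\delta|Y_s|^2\big)\,ds+2\langle Y_s,dB_s\rangle .\tag{7}$$
If $\zeta_N$ is the first time that $|Y|$ reaches $N$, it follows that
$$\mathbb E\big[e^{2\delta(s\wedge\zeta_N)}|Y_{s\wedge\zeta_N}|^2\big]\le \frac{n}{2\delta}e^{2\delta s}.$$
Letting $N\to\infty$ shows that there is no explosion and, by Fatou's lemma, that
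$$\mathbb E|Y_s|^2\le\frac n{2\delta}\qquad(s\ge0).\tag{8}$$
In particular, the stochastic integral in (7) is a martingale.

Now write the equation for $Y$ as
$$dY_s=-AY_s\,ds+dB_s-R_s\,ds,\qquad R_s=\frac{F(X_s)-F(\varphi_s)}{\sqrt\varepsilon}-AY_s .$$
When $\sqrt\varepsilon|Y_s|\le1$, the mean value inequality for $x\mapsto F(x)-Ax$ gives $|R_s|\le K\big(|\varphi_s|+\sqrt\varepsilon|Y_s|\big)|Y_s|$. Hence, by (6) and (8),
$$\mathbb E\big[|R_s|\,\mathbf 1_{\{\sqrt\varepsilon|Y_s|\le1\}}\big]\le C\big(e^{-\delta s}+\sqrt\varepsilon\big).\tag{9}$$

### 2.2. A Gaussian average

Fix a test function $f$. Let $\gamma=\mathcal N(0,\Sigma)$ and
$$u(r,y)=\int f\,d\mathcal N(e^{-rA}y,\Sigma_r).$$
This is the Ornstein–Uhlenbeck semigroup applied to $f$. The function $u$ is smooth on $[0,\infty)\times\mathbb R^n$, takes values in $[0,1]$, has bounded gradient in $y$, and solves Kolmogorov's equation
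$$\partial_ru=\tfrac12\Delta u-\langle Ay,\nabla u\rangle,\qquad u(0,\cdot)=f.\tag{10}$$
Since $e^{-rA}\Sigma e^{-rA^\top}+\Sigma_r=\Sigma$, we also have $\int u(r,\cdot)\,d\gamma=\gamma(f)$.

We need a Lipschitz bound that does not depend on $f$. For $r>0$ and $\xi\in\mathbb R^n$, (6) and Jensen's inequality give
$$\langle\xi,\Sigma_r\xi\rangle=\int_0^r|e^{-sA^\top}\xi|^2ds\ \ge\ |e^{-rA^\top}\xi|^2\int_0^re^{2\delta(r-s)}ds\ \ge\ re^{\delta r}\,|e^{-rA^\top}\xi|^2 .$$
Thus $\|\Sigma_r^{-1/2}e^{-rA}\|=\|e^{-rA^\top}\Sigma_r^{-1/2}\|\le r^{-1/2}e^{-\delta r/2}$. By (4),
$$|u(r,y)-u(r,y')|\le q(r)\,|y-y'|,\qquad q(r):=r^{-1/2}e^{-\delta r/2}.\tag{11}$$

### 2.3. Proof of (2)

Total variation is invariant under invertible affine maps, so it suffices to bound $|\mathbb Ef(Y_t)-\gamma(f)|$. We may assume $t\ge1$, since (2) is otherwise trivial for $C\ge e^{\delta/2}$. Put
$$T=\min(t,\varepsilon^{-1/2}),\qquad a=t-T,\qquad \sigma=t\wedge\inf\{s\ge a:\sqrt\varepsilon|Y_s|\ge1\},$$
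and let $M_s=u(t-s,Y_s)$. Then $M_t=f(Y_t)$. We compare in turn $\mathbb EM_t$, $\mathbb EM_\sigma$, $\mathbb EM_a$ and $\gamma(f)$.

*From $t$ to $\sigma$.* We have $0\le M\le1$, and $\varepsilon|Y_\sigma|^2\ge1$ on $\{\sigma<t\}$. Integrating (7) from $a$ to $\sigma$ therefore gives
$$|\mathbb EM_t-\mathbb EM_\sigma|\le\mathbb P(\sigma<t)\le\varepsilon\,\mathbb E|Y_\sigma|^2\le\varepsilon\big(\mathbb E|Y_a|^2+nT\big)\le C\sqrt\varepsilon .$$

*From $\sigma$ to $a$.* By Itô's formula and (10),
$$dM_s=\big\langle\nabla u(t-s,Y_s),\ dB_s-R_s\,ds\big\rangle .$$
The stochastic integral is a martingale because $\nabla u$ is bounded. For $a\le s<\sigma$ we have $\sqrt\varepsilon|Y_s|<1$. So (9) and (11) give
$$|\mathbb EM_\sigma-\mathbb EM_a|\le C\int_0^tq(t-s)\big(e^{-\delta s}+\sqrt\varepsilon\big)\,ds\le C\big(e^{-\delta t/2}+\sqrt\varepsilon\big).$$
The last step uses $\int_0^\infty q<\infty$ and, splitting the integral at $s=t-1$,
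$$\int_0^tq(t-s)e^{-\delta s}ds=e^{-\delta t/2}\int_0^t\frac{e^{-\delta s/2}}{\sqrt{t-s}}\,ds\le\Big(\frac2\delta+2\Big)e^{-\delta t/2}.$$

*From $a$ to $\gamma$.* Recall that $\gamma(f)=\int u(T,\cdot)\,d\gamma$ and $T\ge1$. By (11) and (8),
$$|\mathbb EM_a-\gamma(f)|\le q(T)\int\mathbb E|Y_a-y|\,\gamma(dy)\le Ce^{-\delta T/2}\le C\big(e^{-\delta t/2}+\sqrt\varepsilon\big).$$
Here we used $\operatorname{tr}\Sigma\le n/(2\delta)$ and $e^{-\delta/(2\sqrt\varepsilon)}\le2\sqrt\varepsilon/\delta$.

Adding the three bounds and taking the supremum over $f$ proves (2).

### 2.4. Proof of (3)

The process $X$ is Feller by (6), and its laws are tight by (6) and (8). The Krylov–Bogolyubov theorem therefore provides an invariant probability measure $\mu^\varepsilon$. Taking $X'_0\sim\mu^\varepsilon$, independent of $B$, in (6) shows that $\mathbb Ef(X_t)\to\mu^\varepsilon(f)$ for every test function $f$. In particular, $\mu^\varepsilon$ is unique.

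Now take $x_0=0$, so that $\varphi\equiv0$, and let $t\to\infty$ in (2). This gives $|\mu^\varepsilon(f)-\mathcal N(0,\varepsilon\Sigma)(f)|\le C\sqrt\varepsilon$ for every test function $f$, which is (3). ∎

## 3. Proof of Lemma 1

It suffices to treat $\tau=0$, since shifting time by $\tau$ only multiplies $v_k$ by $e^{(i\theta_k-\lambda)\tau}$.

Write $\dot\varphi_t=-A\varphi_t+g_t$, where $|g_t|\le K|\varphi_t|^2$. With $L=\|A\|+K|x_0|$ we have $|\dot\varphi_t|\le L|\varphi_t|$, so $|\varphi_t|\ge e^{-Lt}|x_0|$. Together with (6), this shows that
$$\kappa:=\sup\{\beta:\ |\varphi_t|=O(e^{-\beta t})\}\in[\delta,L].$$
Choose $b\in(\kappa,2\kappa)$ that is not the real part of an eigenvalue of $A$. Since $b<2\kappa$, the integral $J=\int_0^\infty e^{bs}|g_s|\,ds$ is finite.

Let $P$ be the spectral projection of $A$ for the eigenvalues with real part less than $b$, and let $Q=I-P$. For some constant $C'$ and all $s\ge0$,
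$$\|e^{sA}P\|\le C'e^{bs},\qquad\|e^{-sA}Q\|\le C'e^{-bs}.$$
Hence $z=Px_0+\int_0^\infty e^{sA}Pg_s\,ds$ is well defined and lies in the range of $P$. Variation of constants gives
$$\varphi_t-e^{-tA}z=e^{-tA}Qx_0+\int_0^te^{-(t-s)A}Qg_s\,ds-\int_t^\infty e^{(s-t)A}Pg_s\,ds .$$
The right-hand side has norm at most $C'(|x_0|+J)e^{-bt}$. Since $b>\kappa$, this forces $z\neq0$.

Let $z_\alpha$ be the nonzero components of $z$ in the generalised eigenspaces $E_\alpha$ of $A$. The eigenvalues that occur satisfy $\delta\le\operatorname{Re}\alpha<b$, and
$$\varphi_t=\sum_\alpha e^{-\alpha t}p_\alpha(t)+O(e^{-bt}),\qquad p_\alpha(t)=e^{-t(A-\alpha I)}z_\alpha .$$
Each $p_\alpha$ is a nonzero polynomial of degree less than $n$ with coefficients in $E_\alpha$.

Let $\lambda$ be the least real part that occurs. Let $\ell-1$ be the largest degree of a $p_\alpha$ with $\operatorname{Re}\alpha=\lambda$. List the eigenvalues attaining both as $\alpha_k=\lambda-i\theta_k$, $1\le k\le m$, and let $v_k$ be the leading coefficient of $p_{\alpha_k}$. The $v_k$ are nonzero and lie in distinct generalised eigenspaces, so they are linearly independent. All remaining terms are $o(t^{\ell-1}e^{-\lambda t})$, which proves (1). ∎

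## 4. Proof of Theorem 2

Theorem 3, the triangle inequality and (4) give, for all $t\ge0$,
$$\Big|d^\varepsilon(t)-\Psi\big(\varepsilon^{-1/2}|\Sigma^{-1/2}\varphi_t|\big)\Big|\le 2C\big(\sqrt\varepsilon+e^{-\delta t/2}\big).\tag{12}$$
Take $t=t^\varepsilon_{\rm mix}+cw^\varepsilon$ and $s=t-\tau$, and let $\varepsilon\to0$. Then $t\to\infty$, so the right-hand side of (12) tends to zero. Moreover,
$$\rho_\varepsilon:=\frac{s^{\ell-1}e^{-\lambda s}}{\sqrt\varepsilon}=\Big(\frac{s}{\ln(1/\varepsilon)}\Big)^{\ell-1}e^{-c\lambda w^\varepsilon}\longrightarrow(2\lambda)^{1-\ell}e^{-c}.$$
In particular $\rho_\varepsilon$ stays bounded, so (1) gives $\varepsilon^{-1/2}\varphi_t=\rho_\varepsilon v(s)+o(1)$. Since $\Psi$ is Lipschitz, (12) and (4) yield
$$d^\varepsilon(t)=\Psi\big(\rho_\varepsilon|\Sigma^{-1/2}v(s)|\big)+o(1)=D^\varepsilon(t)+o(1).\qquad∎$$

**Remark.** The cut-off can be read off from the last line. By linear independence of the $v_k$, the quantity $|\Sigma^{-1/2}v(s)|$ stays between two positive constants. The upper and lower limits of $d^\varepsilon(t^\varepsilon_{\rm mix}+cw^\varepsilon)$ as $\varepsilon\to0$ therefore tend to $1$ as $c\to-\infty$ and to $0$ as $c\to+\infty$.
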